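# The birth of a cut for every β and at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mo, Claeys, and Bertola–Lee described the first finitely many eigenvalues in a newborn cut of a unitary ensemble. We describe the transition for every β > 0 and every sequence n/N → 1, with any number of old and new cuts. The population of a new cut is the non-negative integer nearest to its equilibrium value plus an explicit β-dependent shift, and we compute the probabilities at ties. Given the populations, the new cuts are close in total variation to independent Freud β-ensembles, after an asymptotically affine change of variable.

## 1. Introduction

### 1.1 Setting

Fix β > 0. Consider n particles on ℝ with density proportional to

$$\prod_{i<l}|x_i-x_l|^\beta\,\exp\Big(-\frac{\beta N}2\sum_iV(x_i)\Big).$$

Throughout, n, N → ∞ with t = n/N → 1, and θ = t − 1. No rate is imposed on θ. Write

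$$P^\lambda(x)=-\int\log|x-y|\,d\lambda(y),\qquad D(\lambda,\lambda')=\int P^\lambda d\lambda',\qquad I_W(\lambda)=\int W\,d\lambda+D(\lambda),$$

where $D(\lambda)=D(\lambda,\lambda)$. Let $\mu_t$ minimise $I_V$ among positive measures of mass t. Put $\mu=\mu_1$ and $S=\operatorname{supp}\mu$. The effective potential is $U=V+2P^\mu-\ell\ge0$, with ℓ chosen so that U = 0 on S. We assume:

* **(H1)** V is continuous, $V(x)/\log|x|\to\infty$ as $|x|\to\infty$, and V is real analytic near $\{U=0\}$.
* **(H2)** S is a union of g disjoint intervals $S_i=[\alpha_i,\alpha_i']$. On $S_i$ the density ρ of μ is a positive analytic function times $\sqrt{(x-\alpha_i)(\alpha_i'-x)}$.
* **(H3)** Off S, U vanishes exactly at the *wells* $x_1^*,\dots,x_r^*$, where $U(x)\sim c_j(x-x_j^*)^{2\nu_j}$ with $c_j>0$.

Mo's setting is β = 2 and g = r = 1.

Fix small disjoint closed intervals $A_i$ around $S_i$ and $B_j$ around $x_j^*$, with unions A and B. Let $M_i$ and $K_j$ be the numbers of particles in $A_i$ and $B_j$.

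Let ω be the unweighted equilibrium measure of the set S. Let $G=D(\omega)-P^\omega$ be its Green function, and put $G_j=G(x_j^*)>0$ and $\kappa_j=\mu_t(B_j)$. Lemma 8 shows that

$$\kappa_j\sim 2\nu_jG_j\,\theta/\log(1/\theta)\qquad(\theta\downarrow0),\tag{1}$$

in agreement with [E].

We call a sequence **subcritical**, **microscopic** or **mesoscopic** according as $(n-N)/\log N$ tends to −∞, stays bounded, or tends to +∞. Every sequence has a subsequence of one of these types.

The *Freud ensemble* of size k and exponent ν is the probability measure with partition function

$$F_k^\nu=\frac1{k!}\int_{\mathbb R^k}\prod_{i<l}|z_i-z_l|^\beta e^{-\frac\beta2\sum z_i^{2\nu}}dz,\qquad F_0^\nu=1 .$$

The equilibrium measure of $z^{2\nu}$ is the Ullman law [ST]. It lives on $[-2b_\nu,2b_\nu]$, where $b_\nu=\big(\nu\binom{2\nu}{\nu}\big)^{-1/2\nu}$. Its energy is $\frac3{4\nu}-\log b_\nu$ and its density is

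$$\rho_\nu(z)=\frac\nu\pi\sqrt{4b_\nu^2-z^2}\,\sum_{l=0}^{\nu-1}\binom{2l}lb_\nu^{2l}z^{2\nu-2-2l}.$$

Here and below, 1/2ν means 1/(2ν).

### 1.2 Previous results

Eynard [E] predicted the microscopic picture for β = 2. The rigorous results I know of are these.

* **β = 2, microscopic.** Mo [M] proved that the rescaled correlation kernel tends to that of a Freud ensemble. Its size is the integer nearest to $u=\lim2\nu G(x^*)(n-N)/\log N$, provided u is not a half-integer. Claeys [C] treated ν = 1, including half-integers, where he found a mixture of two kernels but no simple formula for the weights. Bertola and Lee [BL] treated all ν and the half-integers, with power-law error terms, for a local perturbation of V of size $N^{-1}\log N$. They also sketched the multi-cut case.
* **β = 2, mesoscopic.** Bertola, Lee and Mo [BLM] constructed special local perturbations of V that produce a prescribed integer number $O(N^{1-\epsilon})$ of new eigenvalues with a prescribed local potential. This does not cover the family V/t.
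* **General β.** Fan, Guionnet, Song and Wang [FGSW] treated n = N and ν = 1. They showed that the probability that the well is occupied tends to 0 for β > 1 and to 1 for β < 1. They left β = 1 open. The expansions of [BG1, BG2, S1] exclude wells and vanishing filling fractions.

### 1.3 New results

Define

$$u_j^0=(2\nu_j-1)\Big(\frac1\beta-\frac12\Big),\qquad 
u_j=u_j^0+\begin{cases}N\kappa_j,&t>1,\\ 2\nu_jG_j\,(n-N)/\log N,&t\le1.\end{cases}$$

By (1), the second expression is correct up to o(1) throughout the microscopic regime.

**Theorem 1.** *Assume (H1)–(H3). Let β > 0 and let n/N → 1 in any manner.*

*(a) For every η > 0, with probability tending to 1, all particles lie in A ∪ B and*

$$|K_j-\max(u_j,0)|<\tfrac12+\eta\qquad(j=1,\dots,r).$$

*(b) Draw $(K_1,\dots,K_r)$ from its law. Independently for each j, draw a Freud ensemble $(z_i)$ of size $k=K_j$ and exponent $\nu=\nu_j$, and place particles at*

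$$x_j^*+\Big(\frac k{c_jN}\Big)^{1/2\nu}\varphi_{j,k}\big(k^{-1/2\nu}z_i\big).$$

*For suitable deterministic increasing maps $\varphi_{j,k}$, depending on n and N, the law of this configuration is within o(1) in total variation of the law of the true configuration in B. The maps are holomorphic on a fixed neighbourhood of $[-2b_\nu,2b_\nu]$ and tend to the identity there, uniformly in k. If $n-N\le CN^{1/(2\nu_j+1)}$, one can take $\varphi_{j,k}=\mathrm{id}$.*

The next theorem gives the probabilities, including those at ties. Let $v=(q,p)\in\mathbb R^g\times\mathbb R^r$ have coordinate sum zero, and put $\Pi_p=\sum p_j\delta_{x_j^*}$. Let $\lambda_v$ be the signed measure of finite energy on S such that $\lambda_v(S_i)=q_i$ and $P^{\lambda_v+\Pi_p}$ is constant inside each $S_i$. Set

$$\mathcal D(v)=D(\lambda_v)+2D(\lambda_v,\Pi_p)-\sum_{j\ne l}p_jp_l\log|x_j^*-x_l^*|,\qquad \mathcal L(v)=\int\log\rho\,d\lambda_v,$$

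$$\zeta_N=N^{1-\beta/2}(\pi\beta)^{-\beta/2}\,\Gamma(1+\beta/2),\qquad h_\nu=\int\rho_\nu\log\rho_\nu-\frac1{2\nu}.$$

To populations (m, k) we attach a vector $v=v(m,k)$ and weights $\Upsilon_j$.

* In the microscopic regime, $q_i=m_i-N\mu(S_i)-(n-N)\omega(S_i)$, $p_j=k_j$, and
$$\Upsilon_j(k)=F_k^{\nu_j}\big(\zeta_Ne^{\beta G_j(n-N)}\big)^k(c_jN)^{-(k+\beta k(k-1)/2)/2\nu_j}.$$
* In the mesoscopic regime, $q_i=m_i-N\mu_t(A_i)$, $p_j=k_j-N\kappa_j$, and, with $\epsilon_j=(\kappa_j/c_j)^{1/2\nu_j}$,
$$\Upsilon_j(k_j)=(b_{\nu_j}\epsilon_j)^{\beta p_j^2/2}\big(e^{h_{\nu_j}}\kappa_j/\epsilon_j\big)^{(\beta/2-1)p_j}.$$

**Theorem 2.** *In both regimes v(M, K) is tight. There are constants $C_N$ such that, uniformly over populations with total n and bounded v,*

$$\mathbb P(M=m,K=k)=(1+o(1))\,C_N\,e^{-\frac\beta2\mathcal D(v)+(\frac\beta2-1)\mathcal L(v)}\prod_j\Upsilon_j(k_j).$$

For S = [−2, 2] and one well, drop the index j and put

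$$d_*=(x^*)^2-4,\qquad\Omega=\int_{-2}^2\frac{\sqrt{d_*}\,\log\rho(y)}{\pi|x^*-y|\sqrt{4-y^2}}\,dy .$$

**Corollary 3.** *Let S = [−2, 2], r = 1 and $k=\lfloor\max(u,0)\rfloor$. Then $\mathbb P(K=k)=\frac1{1+R}+o(1)$ and $\mathbb P(K=k+1)=\frac R{1+R}+o(1)$, where*

$$R=\frac{F^\nu_{k+1}}{F^\nu_k}\,\frac{\zeta_N\,e^{(1-\beta/2)\Omega+\beta G(x^*)(n-N)}}{d_*^{\,\beta(k+1/2)}(cN)^{(1+\beta k)/2\nu}}\qquad\text{(microscopic)},$$

$$R=\Big(\frac{b_\nu\epsilon}{d_*}\Big)^{\beta(k+\frac12-N\kappa)}\Big(\frac{\epsilon\,e^{\Omega-h_\nu}}\kappa\Big)^{1-\beta/2}\qquad\text{(mesoscopic)}.$$

**Corollary 4.** *Let n = N. The j-th well is empty with probability tending to 1 if and only if $\beta>2-1/\nu_j$. For β = 1 it holds $\nu_j-1$ or $\nu_j$ particles with probability tending to 1, and both values have probability bounded away from zero. If moreover S = [−2, 2] and r = ν = 1, then*

$$\mathbb P(K=1)\to\frac R{1+R},\qquad R=e^{\Omega/2}\sqrt{\frac{\pi}{d_*\,U''(x^*)}}.$$

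For analytic wells this settles the case left open in [FGSW]. For a zero of order q = 2ν, a remark in the arXiv version of that paper gives the threshold as 2/q. The correct value is 2 − 2/q.

For β = 2 the method also gives the correlation kernel $\mathsf K_{n,N}$. This recovers Mo's theorem without its restriction on u. Let $\mathsf K_k^\nu$ be the kernel of the Freud ensemble, with $\mathsf K_0^\nu=0$.

**Corollary 5.** *Let β = 2, $x=x_j^*+(c_jN)^{-1/2\nu_j}z$ and $x'=x_j^*+(c_jN)^{-1/2\nu_j}z'$, with z, z′ bounded. In the microscopic regime,*

$$(c_jN)^{-1/2\nu_j}\mathsf K_{n,N}(x,x')=\sum_{k\le|u_j|+2}\mathbb P(K_j=k)\,\mathsf K_k^{\nu_j}(z,z')+o(1).$$

*If t ≤ 1, S = [−2, 2] and r = 1, then $\mathsf K_{n,N}(x,x')\sim e^{-N(U_t(x)+U_t(x'))/2}/(2\pi d_*)$, where $U_t$ is the effective potential of $\mu_t$.*

Our error terms are o(1). For β = 2 in the microscopic regime, [M, C, BL] also give rates.

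### 1.4 Method and inputs

Following an idea of Eynard, also used in [FGSW], we condition on the particles in the wells and integrate out the others. We expand around $\mu_t$ rather than μ, which removes any restriction on the size of the new cuts. One partition function formula, uniform in the potential, is then applied both to the old cuts and to each rescaled new cut.

We use the following known facts.

1. Minimisers of $I_W$ are unique and are characterised by the variational conditions. A compactly supported signed measure of mass zero and finite energy has D(λ) > 0 unless λ = 0 [ST].
2. The measure $\mu_t$ increases with t [BR].
3. For a fixed continuous potential W, exceeding a large multiple of log|x| at infinity, and n = N, one has $n^{-2}\log Z\to-\frac\beta2\min I_W$. The empirical measure leaves a given neighbourhood of the minimiser with probability at most $e^{-cn^2}$ [AGZ, Theorem 2.6.1].
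4. For the Gaussian β-ensemble, the partition function is given by Mehta's integral [AGZ]. Polynomial linear statistics, centred by the semicircle law, converge jointly in law [J].

## 2. Localisation

In Sections 2 and 3, A is either ℝ or a union of disjoint compact intervals $A_1,\dots,A_g$. For $X=\sum\delta_{x_i}$ put $D^{\ne}(X)=-\sum_{i\ne l}\log|x_i-x_l|$. The gas with $m_i$ particles in $A_i$ has partition function

$$Z_m(NW)=\frac1{\prod m_i!}\int_{\prod A_i^{m_i}}e^{-\frac\beta2[N\int W\,dX+D^{\ne}(X)]}dx .$$

Write $|m|=\sum m_i$. Let $\mu_{W,a}$ minimise $I_W$ among measures on A with masses $a_i$ on $A_i$. Let $\ell_i(W,a)$ be the value of $W+2P^{\mu_{W,a}}$ on its support in $A_i$.

Fix a continuous $W_*$ and positive masses $a_*$ summing to 1. Let $\mu_*=\mu_{W_*,a_*}$, and put $U_*=W_*+2P^{\mu_*}-\ell_i$ on $A_i$. The next lemma is a version of a standard result (see [BG1]) for varying potentials.

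**Lemma 6.** *Suppose that $\mu_*$ has bounded density and $m/N\to a_*$. Let $W_N:A\to(-\infty,\infty]$ be measurable, converge to $W_*$ uniformly on $\operatorname{supp}\mu_*$, and satisfy $W_N\ge W_*-o(1)$ uniformly on compact sets. If A = ℝ, assume that $W_*$ and $\inf_NW_N$ grow faster than log|x|.*

*Then, in the gas with potential $W_N$, $X/N\to\mu_*$ weakly in probability. With probability tending to 1, all particles lie in any given neighbourhood of $\{U_*=0\}$.*

*Proof.* Subtracting constants on the $A_i$, assume that all $\ell_i=0$. Let $\widetilde W=-2P^{\mu_*}+C_1\log_+(|x|/C_2)$, with $C_1$ and then $C_2$ large. Its equilibrium measure on ℝ is $\mu_*$, it equals $W_*$ on $\operatorname{supp}\mu_*$, and $NW_N\ge|m|\widetilde W-o(N)$ on A.

Jensen's inequality, with independent particles drawn from the normalised pieces of $\mu_*$, gives $\log Z_m(NW_N)\ge-\frac\beta2N^2I_{\widetilde W}(\mu_*)-o(N^2)$. So our law is at most $e^{o(N^2)}$ times that of the $\widetilde W$-ensemble. By fact 3, X/N leaves a given neighbourhood of $\mu_*$ with probability at most $e^{-cN^2}$.

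Given the other particles X′, a particle in $A_i$ has density proportional to

$$\exp\Big(-\frac\beta2NW_N(x)+\beta\int\mathsf k(x,y)\,dX'(y)\Big),\qquad \mathsf k(x,y)=\log\frac{|x-y|}{1+|y|}.$$

The kernel $\mathsf k$ is upper semicontinuous and at most log(1 + |x|). Its $\mu_*$-integral in y is continuous in x. Its $\mu_*$-integral over $x\in A_i$ is bounded and continuous in y.

Fix η > 0 and a large compact set, and suppose that X′/N is close enough to $\mu_*$. For a constant $c_0$, the exponent is at most $\frac\beta2N(c_0-U_*(x)+\eta)$ on the compact set, and at most −N log|x| outside it. By Jensen's inequality the normalising constant is at least $e^{\frac\beta2N(c_0-\eta)}$. Hence the particle leaves the given neighbourhood of $\{U_*=0\}$ with conditional probability at most $e^{-cN}$. A union bound finishes the proof. ∎

## 3. Regular gases with varying potentials

Let A be compact. For an open set $\mathcal O\subset\mathbb C$ symmetric about ℝ, let $\mathcal H(\mathcal O)$ be the Banach space of bounded holomorphic functions that are real on ℝ.

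Take $\mathcal O\supset A$ and $W_*\in\mathcal H(\mathcal O)$. Call $(W_*,a_*)$ *regular* if $\mu_*$ has a density as in (H2) on one interval interior to each $A_i$, and $U_*>0$ on the rest of A. Let γ be the semicircle law on [−2, 2]. Put

$$\mathcal E(W,a)=I_W(\mu_{W,a}),\qquad\mathcal S(W,a)=\int\log\frac{d\mu_{W,a}}{dx}\,d\mu_{W,a},$$

$$\mathsf c_\beta=\tfrac\beta2\log(\pi\beta)+1-\tfrac\beta2-\log\Gamma(1+\tfrac\beta2),\qquad\mathsf e_\beta=\tfrac1{12}\big(\tfrac\beta2+\tfrac2\beta-3\big).$$

**Proposition 7.** *Let $(W_*,a_*)$ be regular.*

*(i) For (W, a) near $(W_*,a_*)$, one has $\mu_{W,a}=\sum a_i(T_i)_\#\gamma$. The maps $T_i$ are increasing near [−2, 2] and belong to $\mathcal H(E)$, for a fixed ellipse E with foci ±2. The quantities $T_i,\ell_i,\mathcal E,\mathcal S$ are smooth functions of (W, a).*

*(ii) The derivative $\dot\mu$ of $\mu_{W,a}$ in a direction (f, q) has masses $q_i$, and $f+2P^{\dot\mu}$ equals the constant $\dot\ell_i$ inside the i-th cut. Moreover,*

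$$\dot{\mathcal E}=\int f\,d\mu_{W,a}+\sum q_i\ell_i,\qquad\tfrac12\ddot{\mathcal E}=\int f\,d\dot\mu+D(\dot\mu),\qquad\dot{\mathcal S}=\int\Big(1+\log\frac{d\mu_{W,a}}{dx}\Big)d\dot\mu.$$

*(iii) There is a constant $C_*$ such that, whenever N → ∞ and $(W,a)\to(W_*,a_*)$ with a = m/N,*

$$\log Z_m(NW)=-\tfrac\beta2N^2\mathcal E(W,a)+\big(\tfrac\beta2-1\big)\big(N\mathcal S(W,a)+|m|\log N\big)+\mathsf c_\beta|m|+g\,\mathsf e_\beta\log N+C_*+o(1).$$

*(iv) If in addition g = 1 and m = N, the W-gas is within o(1) in total variation of the image of the $W_*$-gas under $T\circ T_*^{-1}$. Here $T_*$ is the map associated with $W_*$.*

For fixed W, an expansion like (iii) is contained in [BG1, BG2, S1]. We need W to vary at an arbitrary rate, so we give a proof. It uses Shcherbina's change of variables [S2], an operator inversion as in [BFG, Be], and the loop equation of [J].

*Proof.* **Step 1: transport.** Let $T_{*,i}$ be the increasing map sending $a_{*,i}\gamma$ to $\mu_*|_{A_i}$. It is analytic with positive derivative on [−2, 2]. At an endpoint this holds because, for both measures, the 2/3 power of the mass counted from that endpoint is an analytic local coordinate.

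Write $f[s,s']=(f(s)-f(s'))/(s-s')$, and set

$$L_{ii}(s,s')=\log T_i[s,s'],\qquad L_{il}(s,s')=\log|T_i(s)-T_l(s')|\quad(i\neq l).$$

Choose E so thin that $T_*$ is holomorphic and injective near $\bar E$, with values in $\mathcal O$, and that its kernel $L_*$ extends holomorphically to a neighbourhood of $\bar E\times\bar E$. Define

$$\mathcal F_i(s)=W(T_i(s))-2\sum_la_l\int L_{il}(s,s')\,d\gamma(s')-a_is^2/2 .$$

For $\lambda=\sum a_l(T_l)_\#\gamma$ and real s near [−2, 2],

$$(W+2P^\lambda)(T_i(s))=\mathcal F_i(s)+a_i\big(s^2/2+2P^\gamma(s)\big).\tag2$$

The last bracket is constant on [−2, 2] and larger outside. Hence each $\mathcal F_i$ is constant at $(T_*,W_*,a_*)$.

By the maximum principle, $|f[s,s']|\le C\|f\|$ for s ∈ E and s′ in a compact subset of E. So $\mathcal F$ is a smooth map of (T, W, a) into $(\mathcal H(E)/\mathbb R)^g$. At a zero of this map, the identity $\mathcal F_i'=0$ shows that its derivative in the direction $\dot T_i=T_i'\phi_i$ is

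$$(\Xi\phi)_i=a_i\Xi_0\phi_i-2\sum_la_l\int\partial_2L_{il}(\cdot,s')\phi_l(s')\,d\gamma(s'),\tag3$$

where $\Xi_0\phi(s)=s\phi(s)-2\int\phi[s,s']\,d\gamma(s')$.

We claim that $\Xi:\mathcal H(E)^g\to(\mathcal H(E)/\mathbb R)^g$ is invertible at $(T_*,a_*)$. The operator $\Xi_0$ sends the monic second-kind Chebyshev polynomial of degree l − 1 on [−2, 2] to the monic first-kind one of degree l. It therefore has the bounded inverse

$$f\mapsto\int_{-2}^2\frac{f[\cdot,s']\,ds'}{\pi\sqrt{4-s'^2}}.$$

The second term in (3) is compact, so it suffices to prove injectivity. Integration by parts gives, on (−2, 2),

$$(\Xi\phi)_i=-2P^{\lambda'}\circ T_i,\qquad\lambda'=\sum a_l(T_l)_\#\big((\phi_l\gamma)'ds\big).$$

The measure λ′ has finite energy and mass zero on each cut. If every $(\Xi\phi)_i$ is constant, then D(λ′) = 0, so λ′ = 0 and φ = 0. This proves the claim, on E and on every smaller confocal ellipse.

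The implicit function theorem now gives a smooth T(W, a) with all $\mathcal F_i$ constant. By (2), λ satisfies the variational conditions on a fixed neighbourhood of the cuts. It satisfies them on the rest of A by continuity, since $U_*>0$ there. Thus $\lambda=\mu_{W,a}$. The quantities $\ell_i$ and $\mathcal E$ are explicit smooth functions of (T, W, a), and so is

$$\mathcal S=\sum_ia_i\Big(\log a_i+\tfrac12-\log2\pi-\int\log T_i'\,d\gamma\Big).\tag4$$

This proves (i).

Let ϱ be the density of $\mu_{W,a}$. On the i-th cut, $\dot\mu$ has density $(q_i/a_i)\varrho-((\dot T_i\circ T_i^{-1})\varrho)'$, which has at worst inverse square root singularities. Differentiating the variational equality gives $f+2P^{\dot\mu}=\dot\ell_i$. Differentiating $I_W$ gives $\dot{\mathcal E}$, and then

$$\ddot{\mathcal E}=\int f\,d\dot\mu+\sum q_i\dot\ell_i=2\int f\,d\dot\mu+2D(\dot\mu).$$

Differentiating (4) and integrating by parts gives $\dot{\mathcal S}$. This proves (ii).

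**Step 2: change of variables.** Take a smaller confocal ellipse E′. Take compact intervals $[-2,2]\subset J'\subset J\subset E'$, each in the interior of the next, with $T_{*,i}(J)$ interior to $A_i$. By Lemma 6, restricting the particles to $\bigcup T_i(J)$ multiplies $Z_m$ by 1 + o(1).

Substitute $x=T_i(s)$. Let $\Delta_i$ be the counting measure of the i-th group of new variables minus $m_i\gamma$. Integrals against Δ include the sum over groups. Because each $\mathcal F_i$ is constant, the integrand, including the Jacobian, is exactly the product of three factors:

* the Gaussian weights $\prod|s-s'|^\beta e^{-\beta m_i\sum s^2/4}$ of the g groups;
* the constant $\exp\big(-\frac\beta2(N^2\mathcal E-\frac34\sum m_i^2)+(1-\frac\beta2)\sum m_i\int\log T_i'\,d\gamma\big)$;
* $e^Q$, where $Q=\frac\beta2\iint L\,d\Delta\,d\Delta+(1-\frac\beta2)\int\log T'\,d\Delta$.

Let ℙ be the resulting law. Let ℙ′ be the product of the Gaussian ensembles conditioned on J, an event whose probability also tends to 1.

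The Gaussian partition function with m particles is

$$\frac{(2\pi)^{m/2}}{m!}\Big(\frac{\beta m}2\Big)^{-\frac m2-\frac{\beta m(m-1)}4}\prod_{l=1}^m\frac{\Gamma(1+l\beta/2)}{\Gamma(1+\beta/2)}.$$

By Stirling's formula its logarithm is

$$-\tfrac{3\beta}8m^2+\big(\tfrac\beta2-1\big)m\big(\log m+\tfrac12-\log2\pi\big)+\mathsf c_\beta m+\mathsf e_\beta\log m+\text{const}+o(1).$$

In view of (4), part (iii) follows once $\mathbb E'e^Q$ has a limit in (0, ∞) that depends only on $(W_*,a_*)$.

**Step 3: tightness.** Let ‖Δ‖ be the supremum of $|\int f\,d\Delta|$ over $f=(f_i)$ holomorphic and bounded by 1 on E′. We show that ‖Δ‖ is tight under ℙ. The same proof with Q = 0 applies to ℙ′.

Let $e^{\mathsf H}$ be the density of ℙ. Summing over particles, put

$$\mathcal X_\phi=\sum_\alpha\big(\phi'(s_\alpha)+\phi(s_\alpha)\partial_\alpha\mathsf H\big).$$

Suppose ψ is smooth and supported in the interior of J. Differentiating the substitution $s\mapsto s+h\psi(s)$ at h = 0 gives $\mathbb E[\mathcal X_\psi F]=-\mathbb E\sum_\alpha\psi(s_\alpha)\partial_\alpha F$ for smooth F. Take $F=\overline{\mathcal X_\psi}$, whose partial derivatives are $O(N\|\psi\|_{C^2})$. Then

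$$\mathbb E|\mathcal X_\psi|^2\le CN^2\|\psi\|_{C^2}^2 .$$

Choose such a cutoff χ, equal to 1 near J′. By Lemma 6, with probability tending to 1, $\mathcal X_\phi=\mathcal X_{\chi\phi}$ for all φ. Cauchy's formula on a contour in E′ around J gives

$$\sup_{\|\phi\|\le1}|\mathcal X_{\chi\phi}|\le C\oint|\mathcal X_{\chi/(z-\cdot)}|\,|dz|=O_{\mathbb P}(N).$$

On the other hand, expanding around $m_i\gamma$ gives

$$\mathcal X_\phi=-\frac{\beta N}2\int\Xi\phi\,d\Delta+\frac\beta2\sum_{i,l}\iint\big(\delta_{il}\phi_i[s,s']+2\phi_l(s')\partial_2L_{il}(s,s')\big)\,d\Delta_l(s')\,d\Delta_i(s)+O(N\|\phi\|).$$

For ‖φ‖ ≤ 1, the integrand is holomorphic in s ∈ E′. It is bounded and Lipschitz in s′ ∈ J, uniformly in s and φ. By Lemma 6 the inner integral is therefore uniformly $o_{\mathbb P}(N)$. So the double integral is $o_{\mathbb P}(N)\|\Delta\|$.

The operator Ξ converges in norm on E′ to an invertible operator, and each $\Delta_i$ annihilates constants. Dividing by N and taking the supremum over φ gives

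$$\|\Delta\|\le O_{\mathbb P}(1)+o_{\mathbb P}(1)\|\Delta\|.$$

Hence ‖Δ‖ is tight.

**Step 4: conclusion.** Let $Q_*$ be Q evaluated at $T_*$. By Step 3, under both laws, Q is tight and $Q-Q_*\to0$ in probability. Approximate $L_*$ and $\log T_*'$ by polynomials, uniformly on E′ × E′ and E′. Fact 4 and Step 3 then show that, under ℙ′, Q converges in law to a variable $Q_\infty$.

Let $\chi_R$ be continuous compactly supported cutoffs increasing to 1. Then

$$\mathbb E'e^Q=\frac{\mathbb E'[e^Q\chi_R(Q)]}{\mathbb E[\chi_R(Q)]}.$$

The numerator tends to the expectation of $e^{Q_\infty}\chi_R(Q_\infty)$. For large R, the denominator is close to 1 for all large N, by tightness under ℙ. So $e^{Q_\infty}$ has finite expectation, and $\mathbb E'e^Q$ converges to it. This proves (iii).

In the s-variables, the density ratio of the W-gas to the $W_*$-gas is $e^{Q-Q_*}\mathbb E'e^{Q_*}/\mathbb E'e^Q$. It tends to 1 in probability, which proves (iv). ∎

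## 4. Integrating out the old cuts

We return to the setting of Section 1. The pair $W_*=V$, $a_{*,i}=\mu(S_i)$ is regular on A.

Take $B_j=[x_j^*-r_0,x_j^*+r_0]$, and let $\mathbb D_j$ be the disc of radius $4r_0$ about $x_j^*$. Choose $r_0<1/8$ and $\mathcal O$ so small that:

* the closures of $\mathcal O$ and of the discs are disjoint;
* V is holomorphic near these closures;
* $U\ge\frac12c_j(x-x_j^*)^{2\nu_j}$ on $B_j$.

Away from the support of a measure, its potential is extended holomorphically from the real axis.

Let μ° be either $\mu_t$ or the minimiser of $I_V$ among measures of mass t on A. Let ℓ° be its Lagrange constant. Put

$$\sigma_j=\mu^\circ|_{B_j},\qquad\kappa^\circ=\mu^\circ(B),\qquad w_j=V+2P^{\mu^\circ-\sigma_j}-\ell^\circ-U .$$

**Lemma 8.** *For small θ, μ° is supported in A ∪ B, and*

$$\mu^\circ(A_i)=\mu(S_i)+\theta\,\omega(S_i)+O(\theta^2+\kappa^\circ),\qquad w_j=-2\theta G+O(\theta^2+\kappa^\circ)\ \text{ on }\mathbb D_j.\tag5$$

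*Moreover, (1) holds.*

*Proof.* For t ≤ 1, fact 2 shows that $\mu_t$ lives on S, so the two choices of μ° agree.

For t > 1, $\lambda=\mu_t-\mu$ is positive with mass θ, so κ° ≤ θ. On the support of $\mu_t$ the function $U+2P^\lambda$ is constant. Integrating against μ shows that this constant is O(θ). Since $P^\lambda\ge-C\theta$ there, we get

$$U\le C\theta\quad\text{on }\operatorname{supp}\mu_t.\tag6$$

This proves the claim about supports.

For (W, t′) near (V, 1), consider the equations $\ell_1(W,a)=\dots=\ell_g(W,a)$ and $\sum a_i=t'$. A vector q in the kernel of their linearisation has $D(\dot\mu)=0$ by Proposition 7(ii), so q = 0. Hence they have a smooth solution a(W, t′), which gives the minimiser of mass t′ on A.

The t′-derivative of this minimiser at (V, 1) has mass 1 and constant potential on S, so it is ω. The measure $\mu^\circ|_A$ is the minimiser for $W=V+2\sum P^{\sigma_j}$ and t′ = t − κ°. Taylor's formula gives (5).

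To prove (1), take $\mu^\circ=\mu_t$ and θ > 0. Then

$$U+w_j+2P^{\sigma_j}\ge0\ \text{ on }B_j,\quad\text{with equality on }\operatorname{supp}\sigma_j.\tag7$$

By (6), $\sigma_j$ lives within $C\theta^{1/2\nu_j}$ of $x_j^*$. The equality in (7) and formula (5) therefore give

$$\kappa_j\big(\nu_j^{-1}\log(1/\theta)-C\big)\le2\theta G_j+o(\theta)+O(\kappa^\circ).$$

Since κ° ≤ θ, this first gives κ° = o(θ), and then the upper bound in (1).

For the lower bound, average (7) against the arcsine law on $|x-x_j^*|\le h$, where $h^{2\nu_j}=\theta/\log(1/\theta)$. On that interval U = o(θ), and the potential of the arcsine law is everywhere at most log(2/h). Hence $2\kappa_j\log(2/h)\ge2\theta G_j-o(\theta)$. ∎

From now on, **μ° is $\mu_t$ in the mesoscopic regime and the minimiser on A in the other two regimes.** Put

$$k_j^\circ=N\mu^\circ(B_j),\qquad p_j=k_j-k_j^\circ,\qquad q_i=m_i-N\mu^\circ(A_i).$$

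By (5), this vector v = (q, p) agrees with the one in Theorem 2 up to o(1).

By Lemma 6 there is a sequence $\eta_N\to0$ such that, with probability tending to 1, (M, K) belongs to

$$\mathcal N=\big\{(m,k):\ |m|+|k|=n,\ \ |m/N-a_*|\le\eta_N,\ \ |k|\le\eta_NN\big\}.$$

We may take $\eta_N\ge|\theta|^{1/2}+N^{-1/2}$.

Let $Y_j$ be the counting measure of the particles in $B_j$. For signed measures on $B_j$, let ‖·‖ be the norm dual to the supremum norm on holomorphic functions on $\mathbb D_j$. Define

$$\Theta_j=Y_j-N\sigma_j,\qquad\xi_j=\|\Theta_j-p_j\delta_{x_j^*}\|,\qquad H_j(Y_j)=N\int(U+w_j)\,dY_j+D^{\ne}(Y_j).$$

**Lemma 9.** *For $(m,k)\in\mathcal N$, the weight of the well configuration, after integrating out the particles in A, is*

$$C_N'\,e^{\mathcal R}\prod_j\frac{\zeta_N^{k_j}}{k_j!}e^{-\frac\beta2H_j(Y_j)},$$

*where $C_N'$ does not depend on m, k or Y. With $\varpi=|v|+|\xi|$, one has uniformly*

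$$\mathcal R=-\tfrac\beta2\mathcal D(v)+\big(\tfrac\beta2-1\big)\mathcal L(v)+O\big(|\xi|(1+\varpi)\big)+o(1+\varpi^2).\tag8$$

*In particular, for some constants $c,C_0>0$ and all large N,*

$$\mathcal R\le-c|q|^2+C_0\Big(1+\sum_j(p_j^2+\xi_j^2)\Big).\tag9$$

*Proof.* Let $Y=\sum Y_j$ and $\Theta=\sum\Theta_j$. The weight is

$$\frac1{\prod k_j!}\,e^{-\frac\beta2[N\int V\,dY+D^{\ne}(Y)]}\,Z_m\big(N(V+2P^{Y/N})\big).$$

Proposition 7(iii) applies uniformly, since $(V+2P^{Y/N},m/N)\to(V,a_*)$ uniformly on $\mathcal N$.

Expand $\mathcal E$ to second order and $\mathcal S$ to first order around the point corresponding to μ°. The increment is $N^{-1}(2P^\Theta,q)$, of norm O(ϖ/N). The highest derivatives may be evaluated at $(V,a_*)$, at a cost $o(\varpi^2)$ in $N^2\mathcal E$ and o(ϖ) in $N\mathcal S$.

The linear term of $N^2\mathcal E$ is $2N\int P^{\mu^\circ|_A}d\Theta-N\ell^\circ\sum p_j$. For j ≠ l, expand also $D(Y_j,Y_l)$ around $(N\sigma_j,N\sigma_l)$. All these linear terms, together with $N\int V\,dY+\sum D^{\ne}(Y_j)$, add up to $\sum H_j(Y_j)$ plus a constant.

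Since $\sum q_i=-\sum p_j$, the terms proportional to $\sum q_i$ in the rest of the expansion give

$$-\big[(\tfrac\beta2-1)(1+\log N)+\mathsf c_\beta\big]\sum p_j=\log\zeta_N\sum p_j.$$

Let $\dot\mu$ be the derivative at $(V,a_*)$ in the direction $(2P^\Theta,q)$. What remains is

$$-\frac\beta2\Big[2D(\Theta,\dot\mu)+D(\dot\mu)+\sum_{j\ne l}D(\Theta_j,\Theta_l)\Big]+\Big(\frac\beta2-1\Big)\int\log\rho\,d\dot\mu .$$

This is a bounded quadratic form plus a bounded linear form in (Θ, q). Replacing Θ by $\Pi_p$ turns $\dot\mu$ into $\lambda_v$ and gives (8).

Finally, $\mathcal D(q,0)$ is positive definite on vectors q with sum zero. Hence $\mathcal D(v)\ge c|q|^2-C|p|^2$, and (9) follows. ∎

## 5. One well

Fix a well and drop its index. Let

$$\mathcal Z(k)=\frac{\zeta_N^k}{k!}\int_{B^k}e^{-\frac\beta2H(Y)}dy,$$

and let $\mathbb P_k$ be the corresponding k-particle law.

**Lemma 10.** *In each of the three regimes the following hold.*

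*(a) For bounded p = k − k°, one has $\mathbb E_ke^{C_0\xi^2}\to1$.*

*(b) There is a constant $p_*\ge1$ such that*

$$\sum_{k\le\eta_NN,\ |p|>p_*}\mathcal Z(k)\,\mathbb E_ke^{C_0(p^2+\xi^2)}=o\big(\mathcal Z(\lfloor k^\circ\rfloor)\big).$$

*(c) Let p be bounded. In the microscopic and mesoscopic regimes, $\mathcal Z(k)\sim C_N''\Upsilon(k)$ with $C''_N$ independent of k, and $\mathbb P_k$ has the description in Theorem 1(b). In the subcritical regime, $\mathcal Z(0)=1$ and $\mathcal Z(k)\to0$ for k ≥ 1.*

Put $\varepsilon_k=(k/cN)^{1/2\nu}$. We will use the elementary inequality

$$\log N\le(1+\log k)\log(N/k)\qquad(1\le k\le N/e).\tag{10}$$

### 5.1 Proof in the subcritical and microscopic regimes

Here k° = 0 and σ = 0. We have $\xi\le C\sum|y_i-x^*|\le Ck$. By (5), Nw ≥ −C log N on B.

For fixed k the particles converge to $x^*$ in probability, because w → 0 uniformly. This gives (a).

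For (b), substitute $y=x^*+\varepsilon_kz$. Use $NU\ge kz^{2\nu}/2$ and $\prod_{i<l}|z_i-z_l|\le\prod_i(1+|z_i|)^k$. This gives

$$\mathcal Z(k)\,\mathbb E_ke^{C_0(k^2+\xi^2)}\le N^{Ck}e^{Ck^2}(k/N)^{\beta k(k-1)/4\nu}.\tag{11}$$

By (10), the right side is at most $\eta_N^{c'k^2}$ for $p_*<k\le\eta_NN$, if $p_*$ is large. This proves (b).

In the subcritical regime, (5) gives $\min_BNw/\log N\to\infty$, so $\mathcal Z(k)\to0$ for k ≥ 1. In the microscopic regime,

$$Nw(y)=-2(n-N)G(x^*)+O(|y-x^*|\log N)+o(1).$$

Substitute $y=x^*+(cN)^{-1/2\nu}z$ and remove the constant factors. By dominated convergence, the integrand converges in $L^1$ to the Freud weight. Hence $\mathcal Z(k)\sim\Upsilon(k)$, and the law converges in total variation with φ = id. ∎

### 5.2 Proof in the mesoscopic regime

Now k° = Nκ → ∞ by (1), and $\epsilon=\varepsilon_{k^\circ}$. Write $b=b_\nu$.

**Step 1: asymptotics of $\mathcal Z$.** For real $k\in\mathcal I=[k^\circ/2,\eta_NN]$, define

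$$W_k(z)=\frac Nk\big[(U+w)(x^*+\varepsilon_kz)-w(x^*)\big].$$

On bounded complex sets,

$$W_k(z)-z^{2\nu}=O(\varepsilon_k+\theta\varepsilon_k^{1-2\nu}).\tag{12}$$

The same bound holds after applying $k\partial_k$ once or twice. The bound tends to zero uniformly on $\mathcal I$, because $\theta\varepsilon_k^{1-2\nu}\le C\theta\epsilon/\kappa\le C\epsilon\log(1/\theta)$. On the whole rescaled interval B we have $W_k\ge z^{2\nu}/2-o(1)|z|$.

The potential $z^{2\nu}$ with mass 1 is regular on [−2b − 1, 2b + 1]. Apply Proposition 7 on this interval, with k in place of N. By Lemma 6, restricting the gas to this interval costs a factor 1 + o(1).

The minimiser on this interval satisfies the variational inequality on all of the rescaled B, by (12) and the lower bound on $W_k$. Undoing the scaling, it gives the minimiser $\sigma^{(k)}$ of $I_{U+w}$ on B with mass k/N. In particular $\sigma^{(k^\circ)}=\sigma$.

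Uniformly for integers $k\in\mathcal I$, we obtain $\log\mathcal Z(k)=\mathcal J(k)+\text{const}+o(1)$, where

$$\mathcal J(k)=-\tfrac\beta2\Phi(k)+\big(\tfrac\beta2-1\big)k\Big(\log\frac k{N\varepsilon_k}-1+\mathcal S(W_k,1)\Big)+\mathsf e_\beta\log k,$$

$$\Phi(k)=N^2I_{U+w}(\sigma^{(k)})=Nw(x^*)k-k^2\log\varepsilon_k+k^2\mathcal E(W_k,1).$$

The function $k\mapsto N^2I_{U+w}(k\sigma/k^\circ)$ lies above Φ and touches it at k°. By (7) it is stationary there. Hence Φ′(k°) = 0 and $\Phi(k^\circ)=-N^2D(\sigma)$.

Using (12) and the value $\frac3{4\nu}-\log b$ of the Ullman energy, we find

$$\mathcal J'(k^\circ)=\big(\tfrac\beta2-1\big)\big(\log(\kappa/\epsilon)+h_\nu\big)+o(1),\qquad\mathcal J''(k)=\beta\log(b\varepsilon_k)+o(1)\ \text{ on }\mathcal I.\tag{13}$$

For bounded p, Taylor's formula gives $\mathcal Z(k)\sim C_N''\Upsilon(k)$.

**Step 2: the law $\mathbb P_k$.** Proposition 7(iv) and Lemma 6 give the description in Theorem 1(b). The map is $\varphi=T\circ T_*^{-1}$ near [−2b, 2b], extended increasingly to ℝ.

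Suppose that $n-N\le CN^{1/(2\nu+1)}$ and p is bounded. By (12) and (1),

$$k\|W_k-z^{2\nu}\|\le C(n-N)\epsilon\to0.$$

The Hellinger affinity between the $W_k$-gas and the $z^{2\nu}$-gas is

$$\frac{Z_k\big(k(W_k+z^{2\nu})/2\big)}{\sqrt{Z_k(kW_k)\,Z_k(kz^{2\nu})}}.$$

By Proposition 7(iii), it equals $\exp(O(k^2\|W_k-z^{2\nu}\|^2)+o(1))$, which tends to 1. So φ = id is allowed. This completes (c).

**Step 3: the moment of ξ.** We show that, uniformly for $k\in\mathcal I$,

$$\mathbb E_ke^{C_0\xi^2}\le(1+o(1))\,e^{o(1)p^2}.\tag{14}$$

This implies (a).

Let f be holomorphic on $\mathbb D$, with |f| ≤ 2 and $f(x^*)=0$. Then $N\int f\,d\sigma^{(k)}=k\int f(x^*+\varepsilon_kT(s))\,d\gamma(s)$, where T is the map associated with $W_k$. The k-derivative of this expression is $O(\varepsilon_k)$. Therefore

$$\xi\le o(1)|p|+\|Y-N\sigma^{(k)}\|\le o(1)|p|+\sum_{l\ge1}2^{-l}|X_l|,$$

where $X_l=\int f_l\,d(Y-N\sigma^{(k)})$ and $f_l(y)=((y-x^*)/2r_0)^l$.

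Fix a large constant $C_1$. For real τ with $|\tau|\le C_1k$, replace w by $w-2\tau f_l/(\beta N)$. This changes $W_k$ by $O(|\tau|\varepsilon_k|z|/k)$, uniformly in l, so the partition function formula of Step 1 still applies. Taylor expansion of $\mathcal E$ and $\mathcal S$ gives

$$\log\mathbb E_ke^{\tau X_l}=O(\tau^2\varepsilon_k^2+|\tau|\varepsilon_k)+o(1).$$

For $|\tau|>C_1k$, the bound $|X_l|\le k$ gives $\tau X_l\le\tau^2/C_1$. So $\mathbb E_ke^{\tau X_l}\le(1+o(1))e^{\tau^2/C_1}$ for all τ.

Average this over a centred Gaussian τ of variance $4C_0$. Let N → ∞ and then $C_1\to\infty$. We get $\mathbb E_ke^{2C_0X_l^2}\to1$ uniformly in k and l. Convexity of $x\mapsto e^{2C_0x^2}$ now gives (14).

**Step 4: the tail within $\mathcal I$.** Put Λ = log(1/ε), with $\varepsilon=\epsilon$, so that Λ → ∞. Since $\kappa/\epsilon=c\,\epsilon^{2\nu-1}$, (13) gives, for bounded p,

$$\mathcal J(k^\circ+p)-\mathcal J(k^\circ)=-\tfrac\beta2\Lambda(p^2-2u^0p)+O(1),\qquad\mathcal J'(k^\circ+p)=-\beta\Lambda(p-u^0)+O(1).\tag{15}$$

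Let $p_0=2|u^0|+2$. For large N, the values $\mathcal J(k^\circ\pm p_0)$ are below $\mathcal J(\lfloor k^\circ\rfloor)$, and $\pm\mathcal J'(k^\circ\pm p_0)<0$. Also $\mathcal J''\to-\infty$ uniformly on $\mathcal I$. Hence, for every $C_1$ and all large N,

$$\mathcal J(k)\le\mathcal J(\lfloor k^\circ\rfloor)-C_1(|p|-p_0)^2\qquad(k\in\mathcal I,\ |p|\ge p_0).$$

Together with (14), this proves the part of (b) with $k\in\mathcal I$, for $p_*=p_0+1$.

**Step 5: the range k < k°/2.** By (7) and the value of Φ(k°),

$$H(Y)-\Phi(k^\circ)\ge D^{\ne}(Y)-2ND(Y,\sigma)+N^2D(\sigma).$$

Let $\widetilde Y$ be obtained by spreading each particle uniformly over a circle of radius 1/N in ℂ. Superharmonicity gives $D(\widetilde Y)\le D^{\ne}(Y)+k\log N$. The density of σ is O(κ/ε) = O(1), so $N|D(Y-\widetilde Y,\sigma)|\le Ck$. With $\widetilde\Theta=\widetilde Y-N\sigma$, we obtain

$$H(Y)-\Phi(k^\circ)\ge D(\widetilde\Theta)-Ck\log N .$$

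Let λ be the uniform probability measure on the circle $|z-x^*|=3b\epsilon$. Its potential is at most D(λ) = log(1/3bε), with equality on the support of σ. Hence $D(\widetilde\Theta,\lambda)\le pD(\lambda)$. Since p < 0 and $D(\widetilde\Theta-p\lambda)\ge0$,

$$D(\widetilde\Theta)\ge2pD(\widetilde\Theta,\lambda)-p^2D(\lambda)\ge p^2\log\frac1{3b\epsilon}.$$

In this range k°/2 ≤ |p| ≤ k° and ξ ≤ Ck°. Step 1 gives $\log\mathcal Z(\lfloor k^\circ\rfloor)\ge-\frac\beta2\Phi(k^\circ)-Ck^\circ\log N$. So each term of (b) in this range, divided by $\mathcal Z(\lfloor k^\circ\rfloor)$, is at most

$$\exp\big(-c'(k^\circ)^2\log(N/k^\circ)+C(k^\circ)^2+Ck^\circ\log N\big).$$

There are at most k° such terms, and by (10) their sum tends to zero. ∎

## 6. Proofs of the results

**Theorems 1 and 2.** Define $\varphi_{j,k}$ to be the identity if $n-N\le CN^{1/(2\nu_j+1)}$ or $k\notin[N\kappa_j/2,2N\kappa_j]$. Otherwise let it be the map of Section 5.2. It suffices to argue along a subsequence lying in one regime.

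By Lemma 9, the total weight of $(m,k)\in\mathcal N$ is

$$C_N'\,\mathbb E_k[e^{\mathcal R}]\prod_j\mathcal Z_j(k_j),$$

where $\mathbb E_k$ now refers to the product of the well laws.

Let v be bounded. By Lemma 10(a), $e^{C_0\sum\xi_j^2}\to1$ in $L^1$. So ξ → 0 in probability, and by (9) the variable $e^{\mathcal R}$ is uniformly integrable. By (8),

$$\mathbb E_k\Big|e^{\mathcal R}-e^{-\frac\beta2\mathcal D(v)+(\frac\beta2-1)\mathcal L(v)}\Big|\to0.\tag{16}$$

Put $\mathcal W=C_N'\prod_j\max_{|p_j|\le p_*}\mathcal Z_j(k_j)$. Every bounded p can be completed to an admissible bounded v, so the total weight of $\mathcal N$ is at least $c\mathcal W$. By (9) and Lemma 10(a) and (b):

* the populations with some $|p_j|>p_*$ have weight $o(\mathcal W)$;
* the populations with $|q|>C_1$ have weight at most $Ce^{-cC_1^2/2}\mathcal W$.

Thus v(M, K) is tight. Theorem 2 now follows from (16) and Lemma 10(c).

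By (16), the conditional law of the wells, given a bounded v, is within o(1) in total variation of the product of the laws $\mathbb P_{k_j}$. With Lemma 10(c), this proves Theorem 1(b).

For Theorem 1(a), the subcritical case is immediate from Lemma 10(c). In the other two regimes, for bounded v,

$$\log\Upsilon_j(k)=\text{const}-\tfrac\beta2\Lambda_j\big((k-u_j)^2+o(1)\big).$$

In the microscopic regime this is a direct computation, with $\Lambda_j=\frac1{2\nu_j}\log N$. In the mesoscopic regime it is (15), with $\Lambda_j=\log(1/\epsilon_j)$. In both cases $\Lambda_j\to\infty$.

Suppose $|k_j-\max(u_j,0)|\ge\frac12+\eta$. Replace $k_j$ by a non-negative integer nearest to $u_j$, and adjust $m_1$ to keep the total. This multiplies the probability by a factor tending to infinity. So each such population has probability o(1), and tightness of v proves (a). ∎

**Corollary 3.** Here v = (−p, p) and $\lambda_v=-p\,\omega_*$, where $\omega_*$ is the harmonic measure of [−2, 2] seen from $x^*$. This is the measure appearing in the definition of Ω, so $\mathcal L=-p\Omega$.

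Let $G(\cdot,x^*)$ be the Green function with pole $x^*$. Then $P^{\delta_{x^*}-\omega_*}=G(\cdot,x^*)-G(x^*)$. Using the Joukowski map, we get

$$\mathcal D=p^2\lim_{y\to x^*}\big(G(y,x^*)+\log|y-x^*|\big)=p^2\log d_* .$$

By Theorem 1(a) only k and k + 1 matter, and Theorem 2 gives their ratio. ∎

**Corollary 4.** For n = N we have $u_j=u_j^0$, and $u_j^0<\frac12$ exactly when $\beta>2-1/\nu_j$. If $u_j^0=k+\frac12$, the ratio $\Upsilon_j(k+1)/\Upsilon_j(k)$ does not depend on N. By Theorems 1(a) and 2, both values then have probability bounded away from zero.

For β = 1 we have $u_j^0=\nu_j-\frac12$. The last formula is Corollary 3 with k = 0, $F_1^1=\sqrt{2\pi}$, $\zeta_N=\sqrt N/2$ and $c=U''(x^*)/2$. ∎

**Corollary 5.** With $Z_n$ the partition function on ℝ, the Heine formula for the kernel is

$$\mathsf K_{n,N}(x,x')=\frac{e^{-N(V(x)+V(x'))/2}}{(n-1)!\,Z_n}\int_{\mathbb R^{n-1}}\prod_i(x-x_i)(x'-x_i)e^{-NV(x_i)}\prod_{i<l}(x_i-x_l)^2\,dx_1\cdots dx_{n-1}.$$

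The absolute value of the integrand defines a gas with potential $V-N^{-1}\log|(x-\cdot)(x'-\cdot)|$, to which Lemma 6 applies. Count the pair x, x′ as one particle in $B_j$, and enlarge $\eta_N$ if necessary. We may then restrict to populations in $\mathcal N$, with an error that is o(1) times the absolute integral.

The proof of Lemma 9 uses only that $Y_j$ is a positive measure on $B_j$, and it leaves the interaction inside $B_j$ untouched. So it applies when $Y_j$ consists of k − 1 particles plus $\frac12(\delta_x+\delta_{x'})$. Only the particles in $B_j$ affect the sign of the integrand. Thus the j-th well factor is replaced by the Heine integrand of the k-particle gas on $B_j$.

The absolute integral of this factor is at most

$$\zeta_N\,\mathcal Z_j(k-1)\,e^{-\frac N2[(U+w_j)(x)+(U+w_j)(x')]}\le N^C\mathcal Z_j(k-1).\tag{17}$$

So (11) again shows that k larger than a constant is negligible.

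For bounded k in the microscopic regime, apply the dominated convergence argument of Section 5.1. The integral of the factor, multiplied by $(c_jN)^{-1/2\nu_j}$, equals $\mathcal Z_j(k)(\mathsf K_k^{\nu_j}(z,z')+o(1))$. Its absolute version is $O(\mathcal Z_j(k))$, and $e^{\mathcal R}$ may be replaced by its limit as in (16). Summing over populations gives the first formula.

For t ≤ 1 we have $U+w=U_t\ge U$ on B and $\zeta_N=1/2\pi$. Hence $\mathcal Z(k)\to0$ for k ≥ 1. By the first bound in (17), the numerator is dominated by k = 1, while the denominator is dominated by k = 0. Their ratio is asymptotic to $\zeta_N\,d_*^{-1}e^{-N(U_t(x)+U_t(x'))/2}$. ∎
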